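\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\setp}{\mathfrak{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Mass and Morse index of normalized bound states:\\ a short proof without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded domain and let $p>1$ be Sobolev-subcritical. Pierotti and Verzini proved that, if $\Omega$ is of class $C^1$ and $k\ge1$, the solutions $(U,\lambda)\in H^1_0(\Omega)\times\R$ of
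\[
-\Delta U+\lambda U=|U|^{p-1}U
\]
with Morse index at most $k$ have uniformly bounded mass $\int_\Omega U^2\,dx$ exactly when $p\ge1+4/N$. We give a short proof of this theorem, based on counting dyadic cubes and on a local Pohozaev inequality. It uses no blow-up, no Liouville theorem and no pointwise estimate, and it applies to Lipschitz domains. For $p>1+4/N$ the counting argument alone suffices. It then works in every bounded open set and bounds the mass by the optimal power of $k$.
\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q55, 35B45, 35J20}

\section{Introduction}

This note is about the pairs $(U,\lambda)\in H^1_0(\Omega)\times\R$ which satisfy, in the weak sense,
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta U+\lambda U=|U|^{p-1}U & \text{in }\Omega,\smallskip\\
\int_\Omega U^2\,dx=\rho .
\end{cases}
\end{equation}
Here the mass $\rho>0$ is prescribed, $\Omega$ is a bounded domain of $\R^N$, $N\geq1$, and $1<p<2^*-1$, where $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=+\infty$ otherwise.

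Each such pair gives a standing wave $e^{i\lambda t}U(x)$ of the focusing nonlinear Schr\"odinger equation. In variational terms, $U$ is a critical point of
\[
\Ecal(U)=\frac12\int_\Omega|\nabla U|^2\,dx-\frac1{p+1}\int_\Omega|U|^{p+1}\,dx
\qquad\text{on}\qquad
\Mcal_\rho=\{U\in H^1_0(\Omega):\|U\|_{L^2}^2=\rho\},
\]
and $\lambda$ is the corresponding multiplier. The Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|v\|_{L^{p+1}}^{p+1}\le C_{N,p}\|\nabla v\|_{L^2}^{N(p-1)/2}\|v\|_{L^2}^{p+1-N(p-1)/2},
\qquad v\in H^1_0(\Omega),
\end{equation}
singles out the $L^2$-critical exponent $1+4/N$, below which $\Ecal$ is coercive on every $\Mcal_\rho$.

Noris, Tavares and Verzini \cite{NTV} showed that, in a ball, positive solutions exist for all masses if $p<1+4/N$, and only for a bounded interval of masses otherwise. Sign-changing solutions behave differently. They exist for all $\rho$ and all $p<2^*-1$ in rectangles \cite{PV} and, by a recent result of Soave \cite{So}, in balls. Pierotti and Verzini \cite{PV} found that in a general domain the mass is controlled by the Morse index $m(U)$. This is the largest dimension of a subspace of $H^1_0(\Omega)$ on which the quadratic form
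\[
q(v):=\int_\Omega\left(|\nabla v|^2+\lambda v^2-p|U|^{p-1}v^2\right)dx
\]
is negative definite. As in their paper, we write
\[
\setp_k(p,\Omega):=\{\rho>0:\ \text{\eqref{eq:main} has a solution $(U,\lambda)$ with }m(U)\le k\}.
\]
Our purpose is to give a simple proof of their classification, \cite[Theorem 1.2]{PV}. The original statement concerns $C^1$ domains, and is contained in the following one.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, $k\ge1$ and $1<p<2^*-1$. Then
\[
\setp_k(p,\Omega)\text{ is bounded}\qquad\iff\qquad p\ge1+\frac4N .
\]
\end{theorem}

The difficult part is the bound for $p\ge1+4/N$. In \cite{PV} it is obtained by blow-up, following Esposito and Petralla \cite{EP}. Liouville theorems in the space and in half-spaces, among them those of Farina \cite{Fa}, identify the concentration scale. The concentration points are then extracted one by one, exponential decay away from them is proved by comparison, and finally the mass is computed in the limit. Blow-up is still the method used in recent work on related problems, for instance on metric graphs \cite{CDGJT} and on systems \cite{CLSZ}. We replace all these steps by a direct proof of one integral estimate.

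\begin{theorem}\label{thm:energy}
Let $\Omega$, $k$ and $p$ be as in Theorem \ref{thm:main}. There is $C=C(\Omega,p,k)$ such that every solution of \eqref{eq:main} with $m(U)\le k$, whatever its mass, satisfies
\[
\int_\Omega|U|^{p+1}\,dx\le C\,(1+|\lambda|)^{\frac{p+1}{p-1}-\frac N2}.
\]
\end{theorem}

Since $\lambda\rho\le\int_\Omega|U|^{p+1}dx$, and the index bounds $\lambda$ from below, the bound on the mass follows at once.

The idea is the following. Put $s=(p+1)/(p-1)$. Testing $q$ with cut-offs of $U$ shows that, in a grid of any side $r$, all cubes $Q$ except at most $2^Nk$ satisfy
\begin{equation}\label{eq:cube}
\int_Q|U|^{p+1}\,dx\le Cr^{N-2s},
\end{equation}
with $C$ independent of $\lambda$. We subdivide only the exceptional cubes, and repeat, so that boundedly many cubes of each size appear. We stop when $r$ is of order $(1+|\lambda|)^{-1/2}$, because at this scale a Pohozaev inequality gives \eqref{eq:cube} for the exceptional cubes too. Theorem \ref{thm:energy} is then the sum of a geometric progression.

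In the supercritical case even the Pohozaev inequality can be dropped, and with it every assumption on $\partial\Omega$. The dependence on $k$ also becomes explicit.

\begin{proposition}\label{prop:super}
Let $1+4/N<p<2^*-1$, $k\ge1$, and let $\Omega$ be any open subset of a cube of side $L$. Then every $\rho\in\setp_k(p,\Omega)$ satisfies
\[
\rho\le C(N,p)\,L^{N-\frac4{p-1}}\,k^{\frac{4}{N(p-1)}} .
\]
\end{proposition}

The power of $k$ cannot be lowered, see Remark \ref{rem:sharp}.

\begin{remark}\label{rem:credit}
The local tools we use are known. Bounds in terms of the Morse index go back to Bahri and Lions \cite{BL}, and Lemma \ref{lem:good} is the usual estimate for stable solutions (see also \cite{Fa}). The closest earlier work is that of Yang \cite{Ya} and of Hajlaoui, Harrabi and Mtiri \cite{HHM}, who obtained such bounds without blow-up for a fixed nonlinearity on a smooth domain. Their method is described and extended by Harrabi, Mtiri and Ye \cite{HMY}: one selects a good annulus among $m(U)+1$ disjoint ones and applies a local Pohozaev identity, whose center is placed outside $\Omega$ near the boundary. Lemma \ref{lem:small} is a scale-invariant form of this argument. Deriving Pohozaev's relation from dilations, as in Lemma \ref{lem:poho}, is classical as well (see e.g.\ \cite{Wa}).

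These local bounds do not by themselves give Theorem \ref{thm:main}: for large $\lambda$, summing them over a covering of $\Omega$ at scale $\lambda^{-1/2}$ loses a factor $\lambda^{N/2}$. What we add is the count of exceptional cubes at all the larger scales, which removes this loss. The subdivision is a stopping time argument of Calder\'on--Zygmund type. Comparing numbers of cubes with numbers of negative eigenvalues is familiar in spectral theory \cite{Fe}, and a different covering argument for solutions of finite index appears in \cite{FZ}.
\end{remark}

Section \ref{sec:dyadic} contains the counting argument. In Section \ref{sec:small} we treat the small cubes and prove Theorems \ref{thm:energy} and \ref{thm:main}. Section \ref{sec:open}, which relies only on Section \ref{sec:dyadic}, proves Proposition \ref{prop:super}. No result of \cite{PV}, or of the papers quoted in Remark \ref{rem:credit}, is assumed.

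\textbf{Notation.} Functions of $H^1_0(\Omega)$ are extended by zero, and integrals with no domain are over $\R^N$. The Dirichlet eigenvalues of $-\Delta$, repeated according to multiplicity, are $\lambda_j(\Omega)$. If $Q$ is a cube, $aQ$ is the concentric cube with side multiplied by $a$. We always write
\[
s:=\frac{p+1}{p-1}>1,\qquad\text{so that}\qquad
p<2^*-1\iff N<2s,\qquad p\ge1+\frac4N\iff 2s-2\le N .
\]
The exponents $s$ and $(p+1)/2$ are conjugate. Constants $C$ may change from line to line, but never depend on $U$, $\lambda$, $\rho$ or on the cube under consideration.

\section{Dyadic analysis of solutions with bounded Morse index}\label{sec:dyadic}

Here $\Omega$ is any bounded open set, contained after a translation in $Q_0:=[0,L]^N$, and constants depend only on $N$ and $p$. Our standing assumption, in this section and in the lemmas of the next one, is that
\begin{equation}\label{eq:ass}
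(U,\lambda)\text{ solves \eqref{eq:main} and }m(U)\le k,\text{ with }k\ge1 .
\end{equation}
Note that
\begin{equation}\label{eq:lambda}
\lambda\ge-\lambda_{k+1}(\Omega),
\end{equation}
since otherwise $q$ would be negative definite on the span of the first $k+1$ eigenfunctions.

Let $\eta$ be a Lipschitz function. We test the equation with $\eta^2U$ and use the identity $|\nabla(\eta U)|^2=\nabla U\cdot\nabla(\eta^2U)+U^2|\nabla\eta|^2$ to get
\begin{equation}\label{eq:test}
\int|\nabla(\eta U)|^2+\lambda\int\eta^2U^2=\int\eta^2|U|^{p+1}+\int U^2|\nabla\eta|^2 .
\end{equation}
Hence $\lambda$ disappears from the expression of $q(\eta U)$:
\begin{equation}\label{eq:q}
q(\eta U)=\int U^2|\nabla\eta|^2-(p-1)\int\eta^2|U|^{p+1}.
\end{equation}

\begin{definition}
For $j\ge0$, the \emph{cubes of generation $j$} are the sets $r_j(h+[0,1]^N)$, where $h\in\Z^N$ and $r_j:=2^{-j}L$. To such a cube $Q$, of side $r$, we associate the cut-off
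\[
\zeta_Q(x):=\max\left\{0,\,1-\frac2r\dist(x,Q)\right\},
\]
which equals $1$ on $Q$ and vanishes outside the interior of $2Q$. We call $Q$ \emph{bad} if $q(\zeta_Q^sU)<0$, and \emph{good} otherwise.
\end{definition}

\begin{lemma}\label{lem:count}
Each generation contains at most $K:=2^Nk$ bad cubes.
\end{lemma}
\begin{proof}
Divide the generation into $2^N$ classes, according to the parities of the entries of $h$. Within one class the cubes $2Q$ have disjoint interiors. So the functions $\zeta_Q^sU$ associated with the bad cubes of a class are linearly independent, and $q$ is negative definite on their span. There are therefore at most $k$ of them.
\end{proof}

\begin{lemma}\label{lem:good}
If $Q$ is a good cube of side $r$, then
\[
\int_Q\left(|U|^{p+1}+r^{-2}U^2\right)\le Cr^{N-2s},
\qquad
\int_Q|\nabla U|^2\le C(1+|\lambda|r^2)\,r^{N-2s}.
\]
\end{lemma}
\begin{proof}
Let $\eta=\zeta_Q^s$ and $w=\zeta_Q^{s-1}U$. Since $(s-1)(p+1)=2s$ and $|\nabla\zeta_Q|\le2/r$, we have
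\[
\eta^2|U|^{p+1}=|w|^{p+1},\qquad U^2|\nabla\eta|^2\le4s^2r^{-2}w^2,\qquad \eta^2U^2\le w^2 .
\]
As $Q$ is good, \eqref{eq:q} and H\"older's inequality on $2Q$ give
\[
\frac{p-1}{4s^2}\int|w|^{p+1}\le r^{-2}\int w^2\le r^{-2}(2r)^{N/s}\left(\int|w|^{p+1}\right)^{1-1/s}.
\]
Comparing the outer terms we find $\int|w|^{p+1}\le Cr^{N-2s}$, and then $r^{-2}\int w^2\le Cr^{N-2s}$. Inserting these bounds in \eqref{eq:test} yields $\int|\nabla(\eta U)|^2\le C(1+|\lambda|r^2)r^{N-2s}$. The lemma follows, because $w=\eta U=U$ on $Q$.
\end{proof}

\begin{lemma}\label{lem:partition}
For every $n\ge0$, $Q_0$ is the union of a family $\Fcal_n$ of cubes of generations $0,\dots,n$ such that:
\begin{enumerate}
\item $\Fcal_n$ contains at most $2^NK$ cubes of each generation;
\item the cubes of $\Fcal_n$ of generation less than $n$ are good.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from $Q_0$ and, whenever a bad cube of generation less than $n$ appears, replace it by its $2^N$ subcubes of the next generation. The final family satisfies 2. Each of its cubes of generation $j\ge1$ lies in a bad cube of generation $j-1$, so 1 follows from Lemma \ref{lem:count}.
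\end{proof}

\section{Small cubes and the bound on the mass}\label{sec:small}

In this section $\Omega$ is a bounded Lipschitz domain, and constants may depend on $\Omega$, $p$ and $k$. By compactness of $\partial\Omega$, there are $R_0,\ell>0$ with the following property: if an open ball $B$ of radius at most $R_0$ meets $\partial\Omega$, then in suitable orthonormal coordinates $x=(x',x_N)$
\begin{equation}\label{eq:graph}
\Omega\cap B=\{x\in B: x_N>g(x')\},\qquad\text{with $g$ an $\ell$-Lipschitz function}.
\end{equation}
We set
\[
f(u):=|u|^{p-1}u-\lambda u,\qquad F(u):=\frac{|u|^{p+1}}{p+1}-\frac\lambda2u^2,\qquad
\theta:=\frac N{p+1}-\frac{N-2}2 .
\]
The assumption $p<2^*-1$ means that $\theta>0$.

The only regularity we need is the qualitative fact that $f(U)\in L^2$. It implies, by truncation, that $F(U)\in W^{1,1}(\R^N)$ with $\nabla F(U)=f(U)\nabla U$. For $N\le2$ this fact follows from the Sobolev embedding. For $N\ge3$ it follows from the Brezis--Kato lemma \cite{BK}, \cite[Lemma B.3]{St}: a weak solution $u\in H^1_0(\Omega)$ of $-\Delta u=a(x)u$, with $a\in L^{N/2}(\Omega)$, lies in $L^\tau(\Omega)$ for every $\tau<\infty$. Here $a=|U|^{p-1}-\lambda$.

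We first prove a local Pohozaev inequality. A one-sided dilation lets us avoid boundary integrals altogether.

\begin{lemma}\label{lem:poho}
Let $B$ be an open ball of radius $R\le R_0$, and let $0\le\phi\in C_c^\infty(B)$. Then
\[
\int\phi\left(\theta|U|^{p+1}-\lambda U^2\right)\le
CR\int|\nabla\phi|\left(|\nabla U|^2+|U|^{p+1}+(|\lambda|+R^{-2})U^2\right).
\]
\end{lemma}
\begin{proof}
Let $c$ be the center of $B$. Within this proof we move the origin, so that $|x|\le(\ell+2)R$ on $B$ and
\begin{equation}\label{eq:star}
x\in\Omega\cap B,\quad t>1,\quad tx\in B\qquad\implies\qquad tx\in\Omega .
\end{equation}
If $B$ does not meet $\partial\Omega$, it is enough to put the origin at $c$. Otherwise we use the axes of \eqref{eq:graph} and put the origin at $c-(\ell+1)Re_N$, translating $g$ accordingly. Then $x_N\ge\ell R\ge\ell|x'|$ for $x\in B$. Hence $t\mapsto tx_N-g(tx')$ is nondecreasing, which gives \eqref{eq:star}.

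Let $t>1$ be so close to $1$ that $t^{-1}\supp\phi\subset B$, and write $v_t(x):=v(x/t)$. By \eqref{eq:star}, $\phi v_t\in C_c^\infty(\Omega)$ whenever $v\in C_c^\infty(\Omega)$. By density $\phi U_t\in H^1_0(\Omega)$, so we can test the equation with $\phi(U_t-U)$. Using the inequality $a\cdot(b-a)\le\frac12(|b|^2-|a|^2)$ and a change of variables, we obtain
\[
\begin{split}
\int\phi f(U)(U_t-U)-\int(U_t-U)\nabla U\cdot\nabla\phi
&=\int\phi\,\nabla U\cdot(\nabla U_t-\nabla U)\\
&\le\frac12\int\left(t^{N-2}\phi(tx)-\phi(x)\right)|\nabla U|^2 .
\end{split}
\]
Since $U\in H^1(\R^N)$ has compact support, $(U_t-U)/(t-1)\to-x\cdot\nabla U$ in $L^2$ as $t\to1^+$. Dividing by $t-1$ and passing to the limit gives
\[
-\int\phi\,x\cdot\nabla F(U)+\int(x\cdot\nabla U)\,\nabla U\cdot\nabla\phi
\le\frac12\int\big((N-2)\phi+x\cdot\nabla\phi\big)|\nabla U|^2 .
\]
The first term equals $\int(N\phi+x\cdot\nabla\phi)F(U)$. Moreover, testing the equation with $\phi U$ gives $\int\phi|\nabla U|^2=\int\phi\,Uf(U)-\int U\nabla U\cdot\nabla\phi$. Therefore
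\[
\int\phi\left(NF(U)-\tfrac{N-2}2Uf(U)\right)\le
\int\nabla\phi\cdot\Big[\left(\tfrac12|\nabla U|^2-F(U)\right)x-\left(x\cdot\nabla U+\tfrac{N-2}2U\right)\nabla U\Big].
\]
On the left, $NF(U)-\frac{N-2}2Uf(U)=\theta|U|^{p+1}-\lambda U^2$. On the right we use $|x|\le(\ell+2)R$ and $2|U||\nabla U|\le R|\nabla U|^2+R^{-1}U^2$.
\end{proof}

Every cube is surrounded, at a comparable distance, by a shell of good ones. At small scales, Lemma \ref{lem:poho} carries the estimate from the shell to the cube.

\begin{lemma}\label{lem:small}
There is $\delta=\delta(\Omega,k)\in(0,L]$ such that every cube $Q$ of side $r=r_j\le\delta(1+|\lambda|)^{-1/2}$, good or bad, satisfies
\[
\int_Q|U|^{p+1}\le Cr^{N-2s}.
\]
\end{lemma}
\begin{proof}
Let $M:=(2K+3)\sqrt N$ and $\delta:=\min\{1,L,R_0/M\}$. Then $|\lambda|\le r^{-2}$, and $(2K+3)Q$ lies in an open ball of radius $R:=Mr\le R_0$.

Up to null sets, the $K+1$ disjoint shells
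\[
S_i:=(2i+1)Q\setminus(2i-1)Q,\qquad i=1,\dots,K+1,
\]
are unions of at most $(2K+3)^N$ cubes of generation $j$. By Lemma \ref{lem:count}, some $S_i$ consists of good cubes only. For this shell, Lemma \ref{lem:good} gives
\[
\int_{S_i}\left(|\nabla U|^2+|U|^{p+1}+r^{-2}U^2\right)\le Cr^{N-2s}.
\]
Take a smooth $\phi$ supported in $(2i+1)Q$, with $0\le\phi\le1$, $\phi=1$ on $(2i-1)Q$ and $|\nabla\phi|\le C/r$. Since $\nabla\phi$ vanishes outside $S_i$, Lemma \ref{lem:poho} yields
\[
\int\phi\left(\theta|U|^{p+1}-r^{-2}U^2\right)\le Cr^{N-2s}.
\]
By Young's inequality $r^{-2}U^2\le\frac\theta2|U|^{p+1}+Cr^{-2s}$. We conclude because $\int\phi\le Cr^N$ and $\phi=1$ on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Since $\delta\le L$, there is $n\ge0$ such that
\[
\frac\delta2(1+|\lambda|)^{-1/2}<r_n\le\delta(1+|\lambda|)^{-1/2}.
\]
Every cube of the family $\Fcal_n$ of Lemma \ref{lem:partition} satisfies \eqref{eq:cube}: those of generation less than $n$ by Lemma \ref{lem:good}, and those of generation $n$ by Lemma \ref{lem:small}. As $N-2s<0$, we obtain
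\[
\int_\Omega|U|^{p+1}\le2^NK\sum_{j=0}^nCr_j^{N-2s}\le Cr_n^{N-2s}\le C(1+|\lambda|)^{s-N/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p\ge1+4/N$, that is $s-1-N/2\le0$, and assume \eqref{eq:ass}. If $\lambda\ge1$, we test the equation with $U$ and apply Theorem \ref{thm:energy}:
\[
\rho\le\frac1\lambda\int_\Omega|U|^{p+1}\le C\lambda^{s-1-N/2}\le C .
\]
If $\lambda<1$, then $|\lambda|\le C$ by \eqref{eq:lambda}. Theorem \ref{thm:energy} bounds $\int_\Omega|U|^{p+1}$, and H\"older's inequality bounds $\rho$. Thus $\setp_k(p,\Omega)$ is bounded.

Now let $p<1+4/N$ and fix any $\rho>0$. Here the argument is the standard one. By \eqref{eq:GN}, $\Ecal$ is bounded below and coercive on $\Mcal_\rho$. Since $H^1_0(\Omega)$ embeds compactly in $L^2$ and in $L^{p+1}$, there is a minimizer $U$, which solves \eqref{eq:main} for some $\lambda$. The $C^2$ functional $J:=\Ecal+\frac\lambda2\|\cdot\|_{L^2}^2$ is also minimized on $\Mcal_\rho$ by $U$, and $J'(U)=0$. If $v\in\Mcal_\rho$ and $\int Uv=0$, the curve $\gamma(t)=U\cos t+v\sin t$ lies in $\Mcal_\rho$, so that
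\[
0\le(J\circ\gamma)''(0)=J''(U)[v,v]=q(v).
\]
Hence $q\ge0$ on a hyperplane of $H^1_0(\Omega)$, and $m(U)\le1\le k$. Therefore $\setp_k(p,\Omega)=(0,+\infty)$.
\end{proof}

\section{Results in arbitrary open sets}\label{sec:open}

We return to the setting of Section \ref{sec:dyadic}, where $\partial\Omega$ is arbitrary and constants depend only on $N$ and $p$. When $p>1+4/N$ the masses of the good cubes are summable over all generations, so the subdivision need not be stopped.

\begin{proof}[Proof of Proposition \ref{prop:super}]
Assume \eqref{eq:ass} and let $\sigma:=N+2-2s=N-4/(p-1)$, so that $0<\sigma<N$. By Lemma \ref{lem:good}, a good cube $Q$ of generation $j$ satisfies $\int_QU^2\le Cr_j^\sigma$. The family $\Fcal_n$ contains at most $\min\{2^{jN},4^Nk\}$ cubes of generation $j$. Its bad cubes have total measure at most $Kr_n^N$, so the integral of $U^2$ over them tends to $0$ as $n\to\infty$. Hence
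\[
\rho\le CL^\sigma\Bigg(\sum_{j\ge0:\ 2^{jN}\le k}2^{j(N-\sigma)}+k\sum_{j:\ 2^{jN}>k}2^{-j\sigma}\Bigg)
\le CL^\sigma k^{1-\sigma/N}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
The reflection construction of \cite[Remark 1.1]{PV} shows that this power of $k$ is optimal. Let $\Omega=(0,1)^N$, and let $W\in H^1_0(\Omega)\cap L^\infty(\Omega)$ be a positive solution of $-\Delta W=W^p$, for instance a suitable multiple of an extremal for the embedding of $H^1_0(\Omega)$ in $L^{p+1}(\Omega)$. Extend $W$ to $\R^N$ by odd reflections. For each integer $n\ge1$, the function $U_n(x):=n^{2/(p-1)}W(nx)$ solves \eqref{eq:main} in $\Omega$ with $\lambda=0$ and $\rho=n^{4/(p-1)}\|W\|^2_{L^2(\Omega)}$. Since $p|U_n|^{p-1}\le Cn^2$, the index $m(U_n)$ does not exceed the number of Dirichlet eigenvalues of the cube below $Cn^2$, which is at most $Cn^N$. Consequently, for some $c>0$ and all large $k$,
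\[
\sup\setp_k\big(p,(0,1)^N\big)\ge c\,k^{\frac4{N(p-1)}} .
\]
\end{remark}

\end{document}
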